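\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title{The radiation field of the massless Dirac--Coulomb system for arbitrary charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bv}{\mathsf{b}}
\newcommand{\bin}{\mathsf{b}^{\mathrm{in}}}
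\newcommand{\bout}{\mathsf{b}^{\mathrm{out}}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We give a complete late-time expansion for solutions of the massless Dirac--Coulomb equation in every spatial dimension $n\ge2$, for every real charge $Z$, and for every self-adjoint extension of the Hamiltonian. For $|Z|\le(n-1)/2$ and the distinguished extension the expansion converges. This proves two conjectures of Baskin, Booth and Gell-Redman, whose theorem covers $n=3$ and $|Z|<1/2$.

The threshold $(n-1)/2$ is sharp. Above it the radiation field has a tail of size $1/s$ in the lapse $s$, oscillating in $\log s$ with infinitely many frequencies, and polyhomogeneity fails for every extension. In all cases the radiation field is an isometry.
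\end{abstract}

\maketitle

\section{Introduction}

This paper describes the late-time behavior of a massless Dirac field on $\R\times\R^n$, $n\ge 2$, in the presence of a point charge of any strength. For $n=3$ and charge $|Z|<1/2$, Baskin, Booth and Gell-Redman~\cite{BBG} showed that forward solutions are polyhomogeneous at null and timelike infinity and computed the exponents. We determine exactly which charges and boundary conditions have this property, and we find the expansion that replaces it in the remaining cases.

Let $\alpha_1,\dots,\alpha_n$ be Hermitian $N\times N$ matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}$, let $(r,\theta)$ be polar coordinates on $\R^n$, and for $Z\in\R$ set
\[
\cB=-i\sum_{j=1}^n\alpha_j\partial_j+\frac Zr\quad\text{on }C_c^\infty(\R^n\setminus0;\C^N).
\]
Given a self-adjoint extension $H$ of $\cB$ and $f\in C_c^\infty(\R\times\R^n;\C^N)$, the forward solution of $(\partial_t+iH)\psi=f$ is
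\[
\psi(t)=\int_{-\infty}^te^{-i(t-\tau)H}f(\tau)\,d\tau .
\]
For $n=3$ this is the equation of \cite{BBG} multiplied by $\gamma^0$. Throughout, $R$ is chosen so that $f$ is supported in $\{|t|+r<R\}$. Put $\kappa_0=(n-1)/2$ and $\cK=\kappa_0+\N$, and for $\kappa\in\cK$ let
\[
\nu_\kappa=\sqrt{\kappa^2-Z^2}\ \text{ if }\kappa\ge|Z|,\qquad
\nu_\kappa=i\mu_\kappa,\ \ \mu_\kappa=\sgn(Z)\sqrt{Z^2-\kappa^2}\ \text{ if }\kappa<|Z|.
\]
We write $\mu=(\mu_\kappa)_{\kappa<|Z|}\in\R^p$ and $\Lambda=\{k\cdot\mu:k\in\N^p\}$. At most one $\nu_\kappa$ lies in $[0,1/2)$, because consecutive values of $\kappa^2$ differ by at least $2$. We call it $\nu_*$, set $\nu_*=0$ if there is none, and define
\[
\cE=\{k+\nu_\kappa:k\ge1,\ \nu_\kappa\ge\tfrac12\}\cup\{k+\ell\nu_*:k\ge1,\ \ell\ge-1\},
\]
with $k,\ell$ integers. When $|Z|\le\kappa_0$ there is a \emph{distinguished} extension, recalled in Section~\ref{sec:ext}. It is the only extension when $Z^2\le\kappa_0^2-1/4$.

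Our main result is the following. ``Generic'' means outside a proper linear subspace.

\begin{theorem}\label{thm:rad}
Let $n\ge2$, $Z\in\R$, and let $H$ be any self-adjoint extension of $\cB$. The radiation field
\[
\cR_+[\psi](s,\theta)=\lim_{r\to\infty}r^{\kappa_0+iZ}\psi(s+r,r\theta)
\]
of the forward solution is smooth on $\R\times\Sph$, and $\|\cR_+[\psi]\|_{L^2}=\|\psi(t)\|_{L^2}$ for $t\ge R$. As $s\to+\infty$ it behaves as follows.
\begin{enumerate}
\item[(a)] If $|Z|\le\kappa_0$ and $H$ is distinguished, then
\[
\cR_+[\psi](s,\theta)=s^{iZ}\sum_{\kappa\in\cK}\sum_{k=1}^\infty s^{-k-\sqrt{\kappa^2-Z^2}}\,b_{k\kappa}(\theta),
\]
and the series converges absolutely in $C^\infty(\Sph)$ for $s>2R$. Each $b_{k\kappa}$ is nonzero for generic $f$, unless $Z=0$ and $n$ is odd.
\item[(b)] If $|Z|<\kappa_0$ and $H$ is arbitrary, then $\cR_+[\psi]\sim s^{iZ}\sum_{\sigma\in\cE}s^{-\sigma}b_\sigma(\theta)$.
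\item[(c)] If $|Z|=\kappa_0$ and $H$ is not distinguished, then
\[
\cR_+[\psi]=s^{-1+iZ}\Big(b_0(\theta)+\frac{b_1(\theta)}{\log s}+O\big((\log s)^{-2}\big)\Big),
\]
and $b_1\ne0$ for generic $f$.
\item[(d)] If $|Z|>\kappa_0$, $H$ is arbitrary, and $\Pi_\osc$ projects onto the angular modes with $\kappa<|Z|$, then
\[
\Pi_\osc\cR_+[\psi]=s^{-1+iZ}\Big(\sum_{\beta\in\Lambda}s^{-i\beta}b_\beta(\theta)+o(1)\Big).
\]
The series converges absolutely, and for generic $f$ infinitely many $b_\beta$ are nonzero.
\end{enumerate}
\end{theorem}

These statements are read off from a complete expansion of the solution itself. We use the coordinates $s=t-r$, $x=r/t$ and $\theta$ inside the light cone. The space $\cX$, defined in Section~\ref{sec:comp}, consists of functions of $(x,\theta)$ with full expansions at the singularity $x=0$ and at null infinity $x=1$. An expansion in $\cX$ is therefore joint with those two.

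\begin{theorem}\label{thm:full}
For all $n$, $Z$, $H$ and $f$ as above,
\begin{equation}\label{eq:full}
r^{\kappa_0}\psi\sim\sum_{\sigma\in\cE}s^{-\sigma}a_\sigma(s^{-i\mu},\log s)\quad\text{in }\cX\text{ as }s\to\infty .
\end{equation}
Here $a_\sigma(z,u)\in\cX$ is holomorphic in $z$ near the closed unit polydisc of $\C^p$. It is independent of $u$ if $|Z|\notin\cK$. If $|Z|\in\cK$, it is bounded in $u$ and has an asymptotic expansion in nonnegative integer powers of $1/u$ as $u\to\infty$.

If $|Z|\le\kappa_0$ and $H$ is distinguished, then
\begin{equation}\label{eq:conv}
r^{\kappa_0}\psi=\sum_{\kappa\in\cK}\sum_{k=1}^\infty s^{-k-\nu_\kappa}a_{k\kappa}(x,\theta),
\end{equation}
with absolute convergence in $\cX$ for $s>2R$, and $x^{-\nu_\kappa}(1-x)^{-iZ}a_{k\kappa}$ is smooth on $[0,1]\times\Sph$.
\end{theorem}

Let $[M;S_+]$ be the compactification used in \cite{BBG}; it is recalled in Section~\ref{sec:comp}, where the set $\cF$ is also defined.

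\begin{theorem}\label{thm:phg}
The forward solution is polyhomogeneous on $[M;S_+]$ for every $f\in C_c^\infty(\R\times(\R^n\setminus0))$ if and only if either $|Z|<\kappa_0$, or $|Z|=\kappa_0$ and $H$ is distinguished. In these cases there are no logarithms, and the exponents lie in
\[
\begin{cases}
\emptyset&\text{at }C_-\cup C_0,\\
\kappa_0+iZ+\N&\text{at }\scri^+,\\
\kappa_0+\cE&\text{at }C_+,\\
-\kappa_0+\cF&\text{at }\cf.
\end{cases}
\]
For the distinguished extension, $\cE$ and $\cF$ may be replaced by $\{k+\nu_\kappa:k\ge1\}$ and $\{k+\nu_\kappa:k\ge0\}$, respectively.
\end{theorem}

The closest earlier work is \cite{BBG}, which builds on the microlocal framework of Baskin, Vasy and Wunsch~\cite{BVW}. Its hypothesis $|Z|<1/2$ comes from Hardy's inequality, and an extension to $n>3$, $|Z|<(n-2)/2$ is indicated there. Its authors conjecture that their theorem holds for $n=3$, $|Z|<\sqrt3/2$, and for $n=2$, $|Z|<1/2$ with the distinguished extension. They also ask whether the radiation field is an isometry. Theorems~\ref{thm:rad} and~\ref{thm:phg} settle all three questions. Even for $n=3$ and $|Z|<1/2$, the convergence in \eqref{eq:conv} strengthens their result.

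Baskin, Gell-Redman and Marzuola~\cite{BGM} deduced from \cite{BBG}, again for $n=3$ and $|Z|<1/2$, partial polyhomogeneity at the singularity and the sharp rate $t^{-1-2\nu_{\kappa_0}}$ on compact subsets of $\R^3\setminus 0$. Equation \eqref{eq:conv} gives this decay rate for all $n\ge2$ and $|Z|\le\kappa_0$. Local smoothing and Strichartz estimates for the same equation are due to Cacciafesta--S\'er\'e~\cite{CS} and Danesi~\cite{Da}, among others. Hintz~\cite{Hi} finds leading-order tails for a large class of smooth wave operators with scaling-critical terms.

Several ingredients below come from elsewhere. The self-adjoint extensions of the radial operators, and their resolvents in terms of confluent hypergeometric functions, are well understood; see Derezi\'nski--Ruba~\cite{DR} and the references there. The inversion in Section~\ref{sec:bulk} is a spinorial version of the conformal embedding used by Gajic and Van de Moortel~\cite{GV} for scalar fields, and \eqref{eq:P} is the analogue of their leading profile. Discrete scale invariance at supercritical charge is familiar from the physics of graphene~\cite{SKL,Ni}. Leading tails given by series of powers with reciprocal Gamma coefficients, as in Section~\ref{sec:super}, were obtained by Gajic~\cite{Ga} for charged scalar fields on Reissner--Nordstr\"om spacetimes.

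Our proof separates variables, a route mentioned but not pursued in \cite{BBG}. It uses the exact form of the potential, and we make no claims about perturbations of $\cB$.

\subsection{Notation}
We write $\N=\{0,1,\dots\}$, $v=t+r$ and $\ang\lambda=(1+|\lambda|^2)^{1/2}$. Powers and logarithms take principal values, $\lambda^{i\mu}$ is the vector $(\lambda^{i\mu_\kappa})\in\C^p$, and products in $\C^p$ are taken componentwise. The Pauli matrices are $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\diag(1,-1)$. We work with
\[
\phi=r^{\kappa_0}\psi,\qquad F=r^{\kappa_0}f,
\]
so that the Hilbert space is $L^2(dr\,d\theta)$.

\subsection{Outline of proof}
\subsubsection*{Bounded lapse} An inversion preserves the equation and moves null infinity to an ordinary light cone, across which the solution is smooth.

\subsubsection*{Large angular momentum} Inside the light cone, each mode that needs no boundary condition is a superposition of time translates of one elementary solution. The resulting bounds are geometric in the angular momentum and can be summed.

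\subsubsection*{The boundary operator} The finitely many remaining modes may be coupled by a unitary matrix $W$. After a Laplace transform the boundary condition amounts to inverting $1-W\Theta(\lambda)$, with $\Theta$ explicit and diagonal. A flux identity makes $\Theta$ a strict contraction on a sector \emph{wider} than a half-plane. We can therefore deform the contour without locating any resonances, and expand at $\lambda=0$.

\subsection{Structure of the paper}
Section~\ref{sec:dc} describes the extensions, and Section~\ref{sec:comp} the compactification. Section~\ref{sec:prelim} collects facts about the radial equation. Sections~\ref{sec:bulk} and~\ref{sec:bdry} treat bounded lapse and the boundary operator. Theorem~\ref{thm:full} is proved in Section~\ref{sec:exp}, and Theorems~\ref{thm:rad} and~\ref{thm:phg} in Section~\ref{sec:char}.

\section{The Dirac--Coulomb equation}\label{sec:dc}

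\subsection{Separation of variables}
With $y=r\theta$, set
\[
\alpha_r=\sum_j\theta_j\alpha_j,\qquad\Pi_\pm=\tfrac12(1\pm\alpha_r),\qquad
A=\kappa_0-\sum_{j<k}\alpha_j\alpha_k(y_j\partial_k-y_k\partial_j).
\]
The following facts are standard; see \cite[Appendix B]{DR}, or \cite[Section 2]{BBG} for $n=3$, where $A=\beta K$. The operator $A$ is self-adjoint and elliptic on $\Sph$, anticommutes with $\alpha_r$, and has spectrum $\pm\cK$. Moreover
\[
r^{\kappa_0}\cB r^{-\kappa_0}=-i\alpha_r(\partial_r-A/r)+Z/r .
\]
Where $F=0$, the equation for $\phi_\pm=\Pi_\pm\phi$ thus reads, in the coordinates $(s,v,\theta)$,
\begin{equation}\label{eq:null}
(v-s)\partial_v\phi_++iZ\phi_+=A\phi_-,\qquad(v-s)\partial_s\phi_-+iZ\phi_-=-A\phi_+ .
\end{equation}

Choose an orthonormal basis $Y_j$ of the range of $\Pi_+$ with $A^2Y_j=\kappa_j^2Y_j$, $\kappa_j\in\cK$. Then $Y_j'=-i\kappa_j^{-1}AY_j$ is an orthonormal basis of the range of $\Pi_-$. By ellipticity, the multiplicities and the $C^k$ norms of these functions grow polynomially in $\kappa_j$. We write $\phi=\sum_j(\phi_j^+Y_j+\phi_j^-Y_j')$ and call $\phi_j=(\phi_j^+,\phi_j^-)^T$ the component in the $j$-th \emph{channel}. The Hamiltonian acts on it by
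\[
h_\kappa=-i\sigma_3\partial_r+\frac{Z+\kappa\sigma_1}r,\qquad\kappa=\kappa_j .
\]
Within a channel we abbreviate $\nu_\kappa$ to $\nu$.

\subsection{Self-adjoint extensions}\label{sec:ext}
Let $q(\gamma)=(1,(i\gamma-Z)/\kappa)^T$. The solutions of $h_\kappa\varphi=0$ are spanned by
\[
\xi=r^\nu q(\nu),\qquad
\eta=\begin{cases}r^{-\nu}q(-\nu),&\nu\ne0,\\ \partial_\gamma(r^\gamma q(\gamma))|_{\gamma=0},&\nu=0.\end{cases}
\]
A channel is \emph{regular} if $\nu\ge1/2$ and \emph{singular} otherwise. A singular channel is \emph{oscillatory} if $\kappa<|Z|$ and \emph{transitional} if $0\le\nu<1/2$. On $C_c^\infty(0,\infty)$, the operator $h_\kappa$ is essentially self-adjoint in a regular channel and has deficiency indices $(1,1)$ in a singular one \cite[Proposition 1]{DR}. Let $d<\infty$ be the number of singular channels, and split $\C^d=\C^\osc\oplus\C^\tr$ according to their type. Note that $d=0$ if $Z=0$.

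Consider a singular channel, and let $X_0$ be the matrix with columns $\xi,\eta$. Its determinant is constant. If $\varphi,h_\kappa\varphi\in L^2$, then $(X_0^{-1}\varphi)'=iX_0^{-1}\sigma_3h_\kappa\varphi$ is integrable near $0$. Hence $X_0^{-1}\varphi$ has a limit $(c_1,c_2)^T$ at $0$, and we define the boundary value $\bv\varphi=c_1\xi+c_2\eta$. The map $\bv$ is onto the span of $\xi$ and $\eta$. On this span the flux
\[
J(\varphi)=|\varphi^+|^2-|\varphi^-|^2
\]
is independent of $r$ and has signature $(1,1)$. Integration by parts gives
\[
2\Im\ang{h_\kappa\varphi,\varphi}=\lim_{r\to0}J(\varphi)=J(\bv\varphi).
\]

Choose linear coordinates $\bout,\bin$ on the span, depending only on $\kappa$, so that $J=|\bout|^2-|\bin|^2$, and use the same symbols for their compositions with $\bv$. We normalize them as follows.
\begin{itemize}
\item In an oscillatory channel, $\xi$ and $\eta$ are $J$-orthogonal, $J(\xi)=-2\mu_\kappa/(Z-\mu_\kappa)<0$, and $J(\eta)=2\mu_\kappa/(Z+\mu_\kappa)>0$. We take $\bin$ proportional to $c_1$ and $\bout$ proportional to $c_2$.
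\item In a transitional channel let $e=\eta$ if $\nu>0$ and $e=\xi$ if $\nu=0$. Then $J(e)=0$, so after changing a phase we have $\bin e=\bout e\ne0$.
\end{itemize}
The self-adjoint extensions of $\cB$ correspond to the maximal null subspaces of the sum of these forms. They are therefore given by the conditions
\begin{equation}\label{eq:bc}
(\bout\phi_j)_j=W(\bin\phi_j)_j,\qquad W\text{ a unitary }d\times d\text{ matrix},
\end{equation}
where $j$ runs over the singular channels. If $|Z|\le\kappa_0$, then $J(\xi)=0$ in every singular channel, and the \emph{distinguished} extension is defined by $\bv\phi_j\in\C\xi$. It is the usual extension with finite kinetic and potential energy if $|Z|<\kappa_0$, and its scale-invariant counterpart if $|Z|=\kappa_0$ \cite[Proposition 2]{DR}.

\section{Compactification and polyhomogeneity}\label{sec:comp}

Following \cite[Section 3]{BBG}, let $M$ be the product of $\Sph$ with the radial compactification of the half-plane $\R_t\times[0,\infty)_r$, and let $\cf$ be the face $r=0$. The sets $S_\pm$, on which $t/r=\pm1$, divide the face at infinity into a future cap $C_+$, a past cap $C_-$ and a spacelike part $C_0$. Blowing up $S_+$ gives $[M;S_+]$, whose new face $\scri^+$ is null infinity. Near the interior of $\scri^+$ the functions $(s,1/v,\theta)$ are smooth coordinates. A neighborhood of the whole face $C_+$ is parametrized by
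\[
(1/s,x,\theta)\in[0,1/(3R))\times[0,1]\times\Sph,\qquad r=\frac{sx}{1-x}.
\]
There $1/s$, $x$ and $1-x$ define $C_+$, $\cf$ and $\scri^+$, respectively.

A function is polyhomogeneous if it has joint, termwise differentiable expansions at the faces in terms $\rho^\gamma(\log\rho)^k$, where $\rho$ is a defining function and only finitely many terms have $\Re\gamma$ below any given bound. We list the exponents $\gamma$ themselves, without the factor of $i$ used in \cite{BBG}. Set
\[
\cF=\{\nu_\kappa+k:\kappa\in\cK,\ k\in\N\}\cup\{-\nu_\kappa+k:\Re\nu_\kappa<\tfrac12,\ k\in\N\}.
\]
Let $\cX$ be the space of smooth $\C^N$-valued functions $a$ on $(0,1)\times\Sph$ such that $(1-x)^{-iZ}a$ is smooth up to $x=1$ and $a$ is polyhomogeneous at $x=0$ with terms $x^\gamma$, $\gamma\in\cF$. If $|Z|\in\cK$, we also allow the terms $x^k\log x$, $k\in\N$. This is a Fr\'echet space. Its seminorms are the $C^k$ norms of $(1-x)^{-iZ}a$ on $x\ge1/2$, the $C^k$ norms of the coefficients at $x=0$, and the suprema over $x\le1/2$ of $x^{-L}|(x\partial_x)^k\nabla_\theta^la_L|$, where $a_L$ is $a$ minus its terms with $\Re\gamma\le L$.

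The meaning of \eqref{eq:full} is that, for all $L$ and $k$,
\[
s^L(s\partial_s)^k\Big(\phi-\sum_{\sigma<L}s^{-\sigma}a_\sigma(s^{-i\mu},\log s)\Big)
\]
is bounded in $\cX$ for $s\ge3R$, with derivatives taken at fixed $(x,\theta)$. If the $a_\sigma$ do not depend on $(z,u)$, this is polyhomogeneity near $C_+$, including both corners. Since
\begin{equation}\label{eq:trace}
\cR_+[\psi](s,\cdot)=s^{iZ}\big[(1-x)^{-iZ}\phi\big]_{x=1},
\end{equation}
every expansion in $\cX$ yields one for the radiation field.

\section{Analytic preliminaries}\label{sec:prelim}

\subsection{The radial equation}
Consider, for $\lambda\in\C$,
\begin{equation}\label{eq:ode}
(\lambda+ih_\kappa)\varphi=0,\quad\text{that is,}\quad\varphi'=-\sigma_3\Big(\lambda+i\frac{Z+\kappa\sigma_1}r\Big)\varphi .
\end{equation}
The system is trace-free, so the determinant of two solutions is constant. Solutions satisfy
\begin{equation}\label{eq:flux}
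J(\varphi)'=-2(\Re\lambda)|\varphi|^2,\qquad
|\varphi(r)|\le\max\Big(\frac r{r'},\frac{r'}r\Big)^{\kappa}e^{|\Re\lambda||r-r'|}|\varphi(r')|,
\end{equation}
the latter because $\big||\varphi|'\big|\le(|\Re\lambda|+\kappa/r)|\varphi|$.

Put $a=\nu+iZ$ and $b=1+2\nu$. In terms of the Kummer functions ${}_1F_1$ and $U$, define
\[
\Phi_\lambda(r)=r^\nu e^{-\lambda r}\begin{pmatrix}{}_1F_1(a,b,2\lambda r)\\ \frac{ia}\kappa\,{}_1F_1(a+1,b,2\lambda r)\end{pmatrix},\qquad
\Psi(z)=z^\nu e^{-z/2}\begin{pmatrix}U(a,b,z)\\-i\kappa U(a+1,b,z)\end{pmatrix},
\]
and $\Psi_\lambda(r)=\Psi(2\lambda r)$. Both $\Phi_\lambda$ and $\Psi_\lambda$ solve \eqref{eq:ode}. Indeed, for $\varphi=z^\nu e^{-z/2}(w_1,w_2)^T$ and $z=2\lambda r$ the system becomes
\[
(z\partial_z+a)w_1=-i\kappa w_2,\qquad(z\partial_z+b-a-1-z)w_2=i\kappa w_1,
\]
and these are the contiguous relations \cite[\S13.3(ii)]{DLMF}, since $a(b-a-1)=\kappa^2$.

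As $z\to\infty$ in $|\arg z|\le3\pi/4$ there is a termwise differentiable expansion \cite[\S13.7]{DLMF}
\begin{equation}\label{eq:infty}
e^{z/2}\Psi(z)\sim z^{-iZ}\Big((1,0)^T+\sum_{k\ge1}\Psi^{(k)}z^{-k}\Big).
\end{equation}
For $\Re\lambda>0$, therefore, $\Psi_\lambda$ is square integrable at infinity. By the constancy of the determinant, every solution with this property is a multiple of $\Psi_\lambda$.

The behavior at $z=0$ is given in \cite[\S13.2]{DLMF}. In a singular channel, $\Psi$ is a combination with entire coefficients of $z^{\nu}$ and $z^{-\nu}$, or of $1$ and $\log z$ if $\nu=0$, and
\begin{equation}\label{eq:bPsi}
\bv\Psi_\lambda=\begin{cases}
\dfrac{\Gamma(-2\nu)}{\Gamma(-\nu+iZ)}(2\lambda)^\nu\xi+\dfrac{\Gamma(2\nu)}{\Gamma(\nu+iZ)}(2\lambda)^{-\nu}\eta,&\nu\ne0,\\[2ex]
-\dfrac1{\Gamma(iZ)}\big(\eta+(\log\lambda+c)\xi\big),&\nu=0,
\end{cases}
\end{equation}
with $c$ constant. The Gamma factors here are finite and nonzero, because $\pm\nu+iZ\notin\R$. In any channel with $\nu\ge0$, letting $r\to0$ gives
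\begin{equation}\label{eq:wr}
\det(\Phi_\lambda,\Psi_\lambda)=-\frac{i\,\Gamma(1+2\nu)}{\kappa\,\Gamma(\nu+iZ)}(2\lambda)^{-\nu}.
\end{equation}
For $\nu>0$ this uses $U(a,b,z)\sim z^{1-b}\Gamma(b-1)/\Gamma(a)$, and for $\nu=0$ it uses \eqref{eq:bPsi}.

Fix once and for all a number $\gamma_*\in(\nu_*,1/2)$.

\begin{lemma}\label{lem:growth}
In a regular channel, $|\Phi_\lambda(r)|\le Cr^\nu e^{|\Re\lambda|r}$ with $C$ depending only on $Z$. In a singular channel there is a fundamental matrix $X_\lambda$ of \eqref{eq:ode}, entire in $\lambda$, whose columns have boundary values $\xi$ and $\eta$. Its first column is $\Phi_\lambda$, and for some $K$,
\[
|X_\lambda(r)|+|X_\lambda(r)^{-1}|\le Cr^{-\gamma_*}\ang\lambda^Ke^{|\Re\lambda|r},\qquad0<r\le R .
\]
\end{lemma}

\begin{proof}
In a regular channel, Euler's integral \cite[13.4.1]{DLMF} bounds each component of $\Phi_\lambda$ by
\[
\frac{\Gamma(\nu)\Gamma(\nu+1)}{|\Gamma(\nu+iZ)\Gamma(\nu+1+iZ)|}\,r^\nu e^{|\Re\lambda|r}.
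\]
The quotient is at most $\cosh\pi Z$ for $\nu\ge1/2$ \cite[5.6.7]{DLMF}.

In a singular channel, $|X_0|+|X_0^{-1}|\le Cr^{-\gamma_*}$ on $(0,R]$. Set $X_\lambda=X_0Q$, where
\[
Q(r)=1-\lambda\int_0^rX_0^{-1}\sigma_3X_0\,Q\,dr' .
\]
The kernel is $O(r^{-2\gamma_*})$ and so is integrable. Iteration gives a unique bounded solution, entire in $\lambda$, with $|Q(r)|\le\exp(C|\lambda|r^{1-2\gamma_*})$. This proves the bound on $X_\lambda$ for $r\le r_\lambda=R\ang\lambda^{-1/(1-2\gamma_*)}$. For $r\ge r_\lambda$, apply \eqref{eq:flux} with $r'=r_\lambda$. The inverse obeys the same bound because $\det X_\lambda=\det X_0$. Finally $\Phi_\lambda=\xi+O(r^{1+\Re\nu})$, so $\bv\Phi_\lambda=\xi$.
\end{proof}

\subsection{The Laplace transform}\label{sec:laplace}
Write $\hat F_j(\lambda,r)=\int e^{-\lambda t}F_j(t,r)\,dt$. This vanishes for $r\ge R$, and integration by parts in $t$ and $\theta$ gives, for every $k$,
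\begin{equation}\label{eq:Fhat}
|\hat F_j(\lambda,r)|\le C_k\kappa_j^{-k}\ang\lambda^{-k}e^{(R-r)|\Re\lambda|}.
\end{equation}
Let $PW$ be the space of entire functions that are $O(\ang\lambda^{-k}e^{R|\Re\lambda|})$ for all $k$. By the Paley--Wiener theorem these are the Laplace transforms of the smooth functions supported in $[-R,R]$.

Let $\phi_j^0(\lambda,r)$ be the solution of $(\lambda+ih_\kappa)\phi_j^0=\hat F_j$ that vanishes for $r\ge R$. Duhamel's formula, \eqref{eq:flux} and \eqref{eq:Fhat} show that $\phi_j^0(\cdot,r)\in PW$ for each $r>0$. For $\Re\lambda>0$ we have $\hat\phi=(\lambda+iH)^{-1}\hat F\in L^2$, and hence
\begin{equation}\label{eq:split}
\hat\phi_j(\lambda,r)=\phi_j^0(\lambda,r)+m_j(\lambda)\Psi_\lambda(r)
\end{equation}
for a scalar $m_j(\lambda)$.

\begin{lemma}\label{lem:mreg}
If the $j$-th channel is regular, or if $H$ is distinguished, then
\[
m_j(\lambda)=\frac{i\kappa\,\Gamma(\nu+iZ)}{\Gamma(1+2\nu)}(2\lambda)^\nu G_j(\lambda),\qquad
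G_j(\lambda)=\int_0^R\det(\Phi_\lambda,\sigma_3\hat F_j)\,dr .
\]
Moreover $G_j=\hat g_j$, where $g_j$ is smooth and supported in $[-R,R]$, and $\|g_j\|_{L^1}\le C_k\kappa^{-k}R^\nu$ for all $k$, uniformly in $j$.
\end{lemma}

\begin{proof}
Both $\det(\Phi_\lambda,\hat\phi_j)$ and $\det(\Phi_\lambda,\phi_j^0)$ have $r$-derivative $\det(\Phi_\lambda,\sigma_3\hat F_j)$, so both have limits at $r=0$. The second limit is $-G_j$. The first is zero. In a regular channel a nonzero limit would force $|\hat\phi_j|\ge cr^{-\nu}$, which is not square integrable, and in a singular channel $\bv\hat\phi_j\in\C\xi$. The formula now follows from \eqref{eq:split} and \eqref{eq:wr}. Lemma~\ref{lem:growth} and \eqref{eq:Fhat} give $|G_j|\le C_k\kappa^{-k}R^\nu\ang\lambda^{-k}e^{R|\Re\lambda|}$, which implies the last claim.
\end{proof}

\section{Propagation in the bulk}\label{sec:bulk}

\begin{proposition}\label{prop:bulk}
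For any $Z$ and $H$, the function $\phi$ is smooth in $r>0$ and vanishes for $s\le-R$, and $v^{iZ}\phi$ is smooth in $(s,1/v,\theta)$ up to $1/v=0$. If $f$ vanishes near $r=0$, then $\phi$ is polyhomogeneous at $r=0$, smoothly in $t$, with the terms allowed in $\cX$. For the distinguished extension only the terms $r^{\nu_\kappa+k}$ occur.
\end{proposition}

\begin{proof}
\emph{Interior regularity.} Each regular channel reduces $H$, and there are finitely many singular ones. Duhamel's formula therefore shows that $\partial_t^kA^l\phi$ is continuous and bounded in $t$, with values in $L^2$, for all $k,l$. The equation
\begin{equation}\label{eq:rad}
(r\partial_r-A+iZ\alpha_r)\phi=r\alpha_r(F-\partial_t\phi)
\end{equation}
then controls all $r\partial_r$ derivatives on bounded sets of $r$. Thus $\phi$ is smooth in $r>0$, with bounds uniform in $t$ on compact sets. For $\epsilon>0$, the mass of $\phi_j$ in $r>t+R+\epsilon$ vanishes at $t=-R$, and its time derivative is the value of $J(\phi_j)-|\phi_j|^2\le0$ at the endpoint. This proves the support statement.

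\emph{Null infinity.} For this step, translate time by $2R$, so that $\phi$ is supported in $s\ge R$ and $F$ in $v<3R$. Set $S=-1/s$ and $V=-1/v$, and define $\tilde\phi$ on $\{S<V<0\}$ by
\[
\phi=(s/v)^{iZ}(s^{-1}\Pi_++v^{-1}\Pi_-)\tilde\phi .
\]
Using $V-S=(v-s)/(sv)$, we compute
\begin{align*}
\big((v-s)\partial_v+iZ\big)\phi_+&=(s/v)^{iZ}v^{-1}\big((V-S)\partial_V+iZ\big)\tilde\phi_+,\\
\big((v-s)\partial_s+iZ\big)\phi_-&=(s/v)^{iZ}s^{-1}\big((V-S)\partial_S+iZ\big)\tilde\phi_- .
\end{align*}
So where $v>3R$, the function $\tilde\phi$ solves \eqref{eq:null} on a second Minkowski space, with time $T=(S+V)/2$ and radius $\varrho=(V-S)/2$.

Fix $s_1>R$. The set $\Omega=\{S<-1/s_1,\ V<0\}$ contains the causal past of each of its points. Let $\chi(V)$ be smooth, equal to $0$ for $V\le-1/(3s_1)$ and to $1$ for $V\ge-1/(4s_1)$. In $\Omega$, the function $\chi\tilde\phi$ is supported in $\{\varrho\ge1/(3s_1),\ T\ge-1/R\}$. Hence $\varrho^{-\kappa_0}\chi\tilde\phi$ solves in $\Omega$ a Dirac equation whose potential can be taken smooth on $\R^{1+n}$. The source comes from $\chi'$, so it is supported in a compact subset of the region where $\tilde\phi$ is smooth, and it agrees in $\Omega$ with an element of $C_c^\infty(\R^{1+n})$. The forward solution of this symmetric hyperbolic system is smooth on $\R^{1+n}$, and it equals $\varrho^{-\kappa_0}\chi\tilde\phi$ in $\Omega$ by finite propagation speed. As $s_1$ is arbitrary, $\tilde\phi$ is smooth up to $V=0$.

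\emph{The singularity.} Now let $\chi(r)$ be a cutoff equal to $1$ near $0$ with $\chi F=0$, and put $w(\zeta)=\int_0^\infty r^{-\zeta-1}\chi\phi\,dr$. By the first step, $w$ is holomorphic in $\Re\zeta<-1/2$ with values in $C^\infty(\R\times\Sph)$, and it decays rapidly on vertical lines. Since $(A-iZ\alpha_r)^2=A^2-Z^2$, equation \eqref{eq:rad} gives
\[
w(\zeta)=(\zeta+A-iZ\alpha_r)(\zeta^2+Z^2-A^2)^{-1}\big(w_1(\zeta)-\alpha_r\partial_tw(\zeta-1)\big),
\]
where $w_1$, the transform of $r\chi'\phi$, is entire and rapidly decaying in vertical strips. The operator in front is polynomially bounded on $C^\infty(\Sph)$ in vertical strips away from its poles. In a given channel these are simple poles at $\pm\nu$, or a double pole at $0$ if $\nu=0$. The recursion thus continues $w$ meromorphically, with rapid decay, and Mellin inversion gives an expansion at $r=0$.

In a regular channel $w$ has no pole at $-\nu$, because $r^{-\nu}$ is not square integrable. Its poles are then simple and lie in $\nu+\N$. In a singular channel with $\nu\ne0$, the sets $\pm\nu+\N$ are disjoint and the poles are simple. If $\nu=0$, they lie in $\N$ and are at most double. The distinguished boundary condition removes the pole at $-\nu$ if $\nu>0$, and makes the pole at $0$ simple if $\nu=0$. By the recursion the same then holds for their translates.
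\end{proof}

\section{The boundary operator}\label{sec:bdry}

Suppose $d>0$, and let $m=(m_j)\in\C^d$ collect the coefficients in \eqref{eq:split} for the singular channels. In these channels
\[
\phi_j^0=-X_\lambda(r)\int_r^RX_\lambda^{-1}\sigma_3\hat F_j\,dr',
\]
so $\bv\phi_j^0$ has coordinates $-\int_0^RX_\lambda^{-1}\sigma_3\hat F_j\,dr$ in the basis $\xi,\eta$. By Lemma~\ref{lem:growth} and \eqref{eq:Fhat}, the components of
\[
\bG(\lambda)=W(\bin\phi_j^0)_j-(\bout\phi_j^0)_j
\]
belong to $PW$. The same formula shows that $f\mapsto\bG(0)$ maps $C_c^\infty(\R\times(\R^n\setminus0))$ onto $\C^d$.

Let $D(\lambda)$ and $\Theta(\lambda)$ be the diagonal matrices whose entries in the $j$-th channel are $D_j=\bout\Psi_\lambda$ and $\Theta_j=\bin\Psi_\lambda/\bout\Psi_\lambda$. The boundary condition \eqref{eq:bc} becomes $(1-W\Theta)Dm=\bG$. This gives the following form of Krein's resolvent formula, once we know that the inverses exist:
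\begin{equation}\label{eq:krein}
m(\lambda)=\cM(\lambda)\bG(\lambda),\qquad\cM=D^{-1}(1-W\Theta)^{-1}.
\end{equation}

\begin{lemma}\label{lem:sector}
There are $\delta\in(0,\pi/8)$ and $c>0$ such that $|D_j|^2(1-|\Theta_j|^2)\ge c$ on the sector $\Sigma=\{\lambda\ne0:|\arg\lambda|\le\pi/2+2\delta\}$. Consequently $\cM$ is holomorphic near $\Sigma$, and $|\cM(\lambda)|\le C|\lambda|$ for $\lambda\in\Sigma$ with $|\lambda|\ge1$.
\end{lemma}

\begin{proof}
The quantity to be bounded is $J(\bv\Psi_\lambda)=\lim_{r\to0}J(\Psi(2\lambda r))$. It depends only on $\arg\lambda$, and it is continuous by \eqref{eq:bPsi}. If $\Re\lambda>0$, it equals $2(\Re\lambda)\|\Psi_\lambda\|^2>0$ by \eqref{eq:flux}. If $\Re\lambda=0$, then $J(\Psi_\lambda)$ is independent of $r$ and equals $|(2\lambda r)^{-iZ}|^2>0$ by \eqref{eq:infty}. Being positive for $|\arg\lambda|\le\pi/2$, it is bounded below on a slightly larger interval. Thus $|D_j|\ge\sqrt c$ and $\|W\Theta\|<1$ on $\Sigma$. For $|\lambda|\ge1$, \eqref{eq:bPsi} gives $|D_j|^2\le C|\lambda|$, so $1-\|\Theta\|\ge c'/|\lambda|$.
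\end{proof}

We now describe $\cM$ near $\lambda=0$. In an oscillatory channel, \eqref{eq:bPsi} gives
\[
D_j^{-1}=d_\kappa w_\kappa,\qquad\Theta_j=e_\kappa w_\kappa^2,\qquad w=\lambda^{i\mu},
\]
with nonzero constants $d_\kappa,e_\kappa$. Here $D_j$ is bounded on $\Sigma$, so $\sup_\Sigma|\Theta_j|<1$ by Lemma~\ref{lem:sector}. We can therefore fix a closed polydisc $\cP\subset\C^p$, centered at $0$, on which $|e_\kappa w_\kappa^2|<1$ and whose interior contains the closure of $\{\lambda^{i\mu}:\lambda\in\Sigma\}$.

If there are transitional channels, put
\[
\varepsilon=\lambda^{\nu_*}\ \text{ if }\nu_*>0,\qquad\varepsilon=1/\log\lambda\ \text{ if }\nu_*=0 .
\]
In these channels $\varepsilon\,\bv\Psi_\lambda$ is a polynomial in $\varepsilon$ whose constant term is a nonzero multiple of the vector $e$ of Section~\ref{sec:ext}. Hence
\begin{equation}\label{eq:trans}
D_j^{-1}=\varepsilon\,d_*(\varepsilon),\qquad\Theta_j=\vartheta(\varepsilon),\qquad d_*(0)\ne0,\quad\vartheta(0)=1,
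\end{equation}
where $d_*$ and $\vartheta$ are holomorphic near $0$ and are the same for all transitional channels. We regard $D^{-1}$, $\Theta$ and $\cM$ as functions of independent variables $(w,\varepsilon)$. Let
\[
\cN=\{c\in\C^\tr:Wc=c\}.
\]

\begin{proposition}\label{prop:low}
For $w\in\cP$ and small $\varepsilon\ne0$,
\[
\cM=\sum_{\ell\ge-1}\varepsilon^\ell\cM_\ell(w),
\]
where $\cM_\ell$ is holomorphic near $\cP$ and $|\cM_\ell|\le C^{\ell+2}$ on $\cP$. The term $\cM_{-1}$ has range in $\cN$ and vanishes unless $\nu_*>0$. If there are no transitional channels, then $\cM=\cM_0(w)$. If $|Z|\in\cK$, then $\cM$ is a bounded function $\cM'(w,u)$ of $w\in\cP$ and $u=1/\varepsilon$ in the strip $|\Im u|\le\pi/2+2\delta$.
\end{proposition}

\begin{proof}
Without transitional channels, $\|\Theta(w)\|<1$ on $\cP$ and there is nothing to prove. Otherwise, $\cN$ and $\cN^\perp$ are invariant under $W$, $\Theta$ and $D^{-1}$. On $\cN$, the operator $\cM$ is the scalar $(\bout\Psi_\lambda-\bin\Psi_\lambda)^{-1}$. The kernel of $\bout-\bin$ is $\C e$, so by \eqref{eq:bPsi} this scalar is a constant multiple of $\varepsilon^{-1}$ if $\nu_*>0$, and is constant if $\nu_*=0$.

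On $\cN^\perp$ we claim that $1-W\Theta(w,0)$ is invertible for all $w\in\cP$. If $c=W\Theta(w,0)c$, then $|c|=|\Theta(w,0)c|$. Since $\Theta(w,0)$ is a strict contraction on $\C^\osc$ and the identity on $\C^\tr$, it follows that $c\in\C^\tr$. Then $Wc=c$, so $c\in\cN$, and the claim is proved. Thus $\cM|_{\cN^\perp}$ is holomorphic near the compact set $\cP\times\{0\}$, and Cauchy's estimates give the series.

If $|Z|\in\cK$, the series bounds $\cM'$ for large $|u|$. The remaining $(w,u)$ form a compact set on which $D^{-1}$ is continuous and $\|\Theta\|<1$, by Lemma~\ref{lem:sector}.
\end{proof}

\section{Asymptotic expansions}\label{sec:exp}

This section proves Theorem~\ref{thm:full}. Let $\cC$ be the upward-oriented contour made of the rays $\arg\zeta=\pm(\pi/2+\delta)$, $|\zeta|\ge1$, and the arc of the unit circle joining them through $1$. If $d=0$, take any $\delta\in(0,\pi/8)$. Write $\Xi(z)=e^z\Psi(2z)$.

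\begin{lemma}\label{lem:contour}
In every channel, for $s>R$,
\begin{equation}\label{eq:contour}
\phi_j=\frac1{2\pi i}\int_{s^{-1}\cC}e^{\lambda t}\Psi_\lambda(r)m_j(\lambda)\,d\lambda
=\frac1{2\pi is}\int_\cC e^\zeta\,\Xi\Big(\frac{\zeta x}{1-x}\Big)m_j(\zeta/s)\,d\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $r>0$ and invert the Laplace transform in \eqref{eq:split} along $\Re\lambda=1$. The term $\phi_j^0(\cdot,r)\in PW$ contributes nothing for $t>R$. By Lemmas~\ref{lem:mreg} and~\ref{lem:sector}, $m_j$ continues holomorphically to $\Sigma$. Together with \eqref{eq:infty}, they give
\[
|e^{\lambda t}\Psi_\lambda(r)m_j(\lambda)|\le C\ang\lambda^{-2}e^{s\Re\lambda+R|\Re\lambda|},\qquad\lambda\in\Sigma,\ |\lambda|\ge1/s .
\]
For $s>R$ we may therefore deform the line to $s^{-1}\cC$. The second formula is the substitution $\zeta=s\lambda$.
\end{proof}

\subsection{Regular channels and the distinguished extension}
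Define
\begin{equation}\label{eq:P}
P_\kappa(t,r)=\Big(\frac r{sv}\Big)^\nu\Big(\frac sv\Big)^{iZ}\begin{pmatrix}1/s\\(i\nu-Z)/(\kappa v)\end{pmatrix},\qquad
c_\kappa=\frac{i\kappa\,4^\nu\,\Gamma(\nu+iZ)}{\Gamma(1+2\nu)\Gamma(-\nu+iZ)} .
\end{equation}

\begin{proposition}\label{prop:exact}
If the $j$-th channel is regular, or if $H$ is distinguished, then
\[
\phi_j(t,r)=c_\kappa\int P_\kappa(t-\tau,r)g_j(\tau)\,d\tau\qquad\text{for }s>R .
\]
In regular channels, $|c_\kappa|\le\kappa\cosh\pi Z$.
\end{proposition}

\begin{proof}
For $y>0$ and all $a',b'\in\C$,
\begin{equation}\label{eq:invU}
\frac1{2\pi i}\int_\cC e^{yz}U(a',b',z)\,dz=\frac{y^{a'-1}(1+y)^{b'-a'-1}}{\Gamma(a')} .
\end{equation}
For $\Re a'>1$ this is the Laplace inversion of \cite[13.4.4]{DLMF}, and both sides are entire in $a'$. Dilating $\cC$ does not change the integral. Kummer's transformation \cite[13.2.40]{DLMF} gives, with $z=2\lambda r$,
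\[
e^{\lambda t}(2\lambda)^\nu\Psi_\lambda(r)=r^{-\nu}e^{zs/(2r)}\begin{pmatrix}U(-\nu+iZ,1-2\nu,z)\\-i\kappa U(1-\nu+iZ,1-2\nu,z)\end{pmatrix}.
\]
Apply \eqref{eq:invU} with $y=s/(2r)$, so that $1+y=v/(2r)$. Since $-i\kappa/(-\nu+iZ)=(i\nu-Z)/\kappa$, we obtain
\[
\frac1{2\pi i}\int_\cC e^{\lambda t}(2\lambda)^\nu\Psi_\lambda(r)\,d\lambda=\frac{4^\nu P_\kappa(t,r)}{\Gamma(-\nu+iZ)},\qquad s>0 .
\]
Now insert Lemma~\ref{lem:mreg} and $G_j=\int e^{-\lambda\tau}g_j\,d\tau$ into \eqref{eq:contour}. Fubini's theorem applies because $s-\tau\ge s-R>0$, and it gives the stated formula.

For $\nu\ge1/2$, the reflection formula gives $|\Gamma(-\nu+iZ)|^{-1}\le\pi^{-1}\Gamma(1+\nu)\cosh\pi Z$. The duplication formula gives
\[
\frac{4^\nu\Gamma(\nu)\Gamma(1+\nu)}{\Gamma(1+2\nu)}=\frac{\sqrt\pi\,\Gamma(\nu)}{\Gamma(\nu+1/2)}\le\pi .
\]
As $|\Gamma(\nu+iZ)|\le\Gamma(\nu)$, the bound on $c_\kappa$ follows.
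\end{proof}

We now sum over these channels. Put $\omega=s/v=(1-x)/(1+x)$ and note that $r/v=x/(1+x)$. The proposition says that $\phi_j=s^{-1-\nu}Q_j(1/s)$, where
\[
Q_j(\varpi)=c_\kappa\,\omega^{iZ}\Big(\frac x{1+x}\Big)^\nu\int
\begin{pmatrix}(1-\tau\varpi)^{-1-\nu+iZ}(1-\tau\varpi\omega)^{-\nu-iZ}\\[.5ex]
\frac{i\nu-Z}\kappa\,\omega\,(1-\tau\varpi)^{-\nu+iZ}(1-\tau\varpi\omega)^{-1-\nu-iZ}\end{pmatrix}g_j(\tau)\,d\tau .
\]
With its angular factors restored, $Q_j$ is a holomorphic $\cX$-valued function of $|\varpi|<1/R$. For $|\varpi|\le1/(2R)$ the column vector is $O(4^\nu)$, while $(x/(1+x))^\nu\le2^{-\nu}$. Derivatives in $x$ and $\theta$ cost only powers of $\kappa$. When $\nu>L$, no terms are subtracted in the seminorms of order $L$ at $x=0$, and $x^{-L}(x/(1+x))^\nu\le2^{L-\nu}$. By Lemma~\ref{lem:mreg}, each seminorm of $Q_j(\varpi)$ is therefore $O(\kappa^{-\infty}(2R)^\nu)$ on $|\varpi|\le1/(2R)$.

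Expand $Q_j$ in its Taylor series and add the channels with the same $\kappa$. We obtain a series $\sum_{\kappa}\sum_{k\ge1}s^{-k-\nu_\kappa}a_{k\kappa}$ in which, by Cauchy's estimates, each seminorm of $a_{k\kappa}$ is $O(\kappa^{-\infty}(2R)^{k+\nu_\kappa})$. It converges absolutely in $\cX$ for $s>2R$ and is an asymptotic expansion for $s\ge3R$. The formula for $Q_j$ shows that $x^{-\nu_\kappa}(1-x)^{-iZ}a_{k\kappa}$ is smooth. This proves \eqref{eq:conv}. For general $H$, it proves \eqref{eq:full} for the sum of the regular channels.

\subsection{Singular channels}\label{sec:singexp}
In a singular channel, the function $x\mapsto\Xi(\zeta x/(1-x))$, with its angular factors, belongs to $\cX$, and each of its seminorms grows at most polynomially in $\zeta\in\cC$. For $x\ge1/2$ this follows from \eqref{eq:infty}, since the argument of $\Xi$ has modulus at least $1$. For $x\le1/2$, subtract from $\Xi(z)$ the terms of its expansion at $0$ with $\Re\gamma\le L$, where $L\ge1$. The remainder and its $z\partial_z$ derivatives are $O(|z|^L\ang z)$ on all of $\Sigma$, again by \eqref{eq:infty}. Substituting $z=\zeta x/(1-x)$ gives the claim.

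Suppose first that $|Z|\notin\cK$. Multiply the series in Proposition~\ref{prop:low} by the Taylor series of $\bG$. For every $L$ this gives
\begin{equation}\label{eq:mexp}
m(\lambda)=\sum_{\sigma\in\cE,\ \sigma<L}\lambda^{\sigma-1}m_\sigma(\lambda^{i\mu})+m^L(\lambda),\qquad
|m^L(\lambda)|\le C|\lambda|^{L-1}\ang\lambda^Ke^{R|\Re\lambda|}
\end{equation}
on $\Sigma$, for some $K$, with $m_\sigma$ holomorphic near $\cP$. For large $\lambda$ the bound comes from Lemma~\ref{lem:sector} and $\bG\in PW$. Cauchy's estimates on discs of radius $c\min(|\lambda|,1)$ give the same bound for $(\lambda\partial_\lambda)^km^L$ on $|\arg\lambda|\le\pi/2+\delta$, with a larger $K$.

Insert \eqref{eq:mexp} into \eqref{eq:contour}. For $s\ge3R$ we have $|e^\zeta|e^{R|\Re\zeta|/s}\le Ce^{-c|\zeta|}$ on $\cC$. The contribution of $m^L$ is thus $O(s^{-L})$ in $\cX$, together with all its $s\partial_s$ derivatives. The other terms are $s^{-\sigma}a_\sigma(s^{-i\mu})$, where in the $j$-th channel
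\begin{equation}\label{eq:asigma}
a_{\sigma,j}(z)=\frac1{2\pi i}\int_\cC e^\zeta\,\Xi\Big(\frac{\zeta x}{1-x}\Big)\zeta^{\sigma-1}m_{\sigma,j}(\zeta^{i\mu}z)\,d\zeta .
\end{equation}
By the choice of $\cP$, this is holomorphic in $z$ near the closed unit polydisc.

Suppose next that $|Z|\in\cK$. Now we expand only $\bG=\sum_{k\ge0}\lambda^k\bG_k$. Since $\cM$ is bounded on $\Sigma$, the remainder obeys the bound in \eqref{eq:mexp} and is handled as before. The coefficient $a_k(z,u)$ of $s^{-k}$ is given by \eqref{eq:asigma} with $\sigma=k$ and with $m_\sigma(\zeta^{i\mu}z)$ replaced by
\[
\cM'(\zeta^{i\mu}z,\log\zeta-u)\,\bG_{k-1}.
\]
It is holomorphic in $z$ and bounded in $u\in\R$. For large $u$ and $|\log\zeta|\le u/2$, substitute $\varepsilon=-u^{-1}(1-u^{-1}\log\zeta)^{-1}$ in Proposition~\ref{prop:low}. This gives
\begin{equation}\label{eq:logexp}
\cM'(w,\log\zeta-u)=\cM_0(w)-u^{-1}\cM_1(w)+\dots+O\big(u^{-K}\ang{\log\zeta}^K\big)
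\end{equation}
for any $K$, where the coefficient of $u^{-l}$ is a polynomial in $\log\zeta$ of degree at most $l$. The error bound also holds for $|\log\zeta|>u/2$, because $\cM'$ is bounded. Integrating over $\cC$ gives the expansion of $a_k$ in powers of $1/u$. This completes the proof of Theorem~\ref{thm:full}.\qed

\section{Characterization of the exponents}\label{sec:char}

We now prove Theorem~\ref{thm:rad}, and then Theorem~\ref{thm:phg}. The radiation field exists and is smooth by Proposition~\ref{prop:bulk}, whose proof shows that it lies in the range of $\Pi_+$. Write $\cR_j(s)$ for its coefficient along $Y_j$.

\subsection{The isometry}
Theorem~\ref{thm:full} gives $|\phi|\le Cs^{\gamma_*-1}x^{-\gamma_*}$ for $s\ge3R$. For $t>s_0\ge3R$, the mass of $\phi(t)$ in $s\ge s_0$ is therefore at most
\[
C\int_{s_0}^ts^{2\gamma_*-2}(1-s/t)^{-2\gamma_*}\,ds\le C's_0^{2\gamma_*-1},
\]
with $C'$ independent of $t$; to see this, split the integral at $s=t/2$. By Proposition~\ref{prop:bulk}, the mass in $s\le s_0$ tends to $\int_{s\le s_0}|\cR_+[\psi]|^2$ as $t\to\infty$. The total mass is constant for $t\ge R$, and $\gamma_*<1/2$. Letting $s_0\to\infty$ proves the isometry.

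\subsection{Pure powers}
The expansions in parts (a) and (b) follow from Theorem~\ref{thm:full} and \eqref{eq:trace}; in (b) we have $p=0$ and $|Z|\notin\cK$. In case (a), Proposition~\ref{prop:exact} gives
\[
\cR_j(s)=2^{-\nu-iZ}c_\kappa\int(s-\tau)^{-1-\nu+iZ}g_j(\tau)\,d\tau,\qquad s>R .
\]
The component of $b_{k\kappa}$ along $Y_j$ is thus
\[
2^{-\nu-iZ}c_\kappa\binom{-1-\nu+iZ}{k-1}G_j^{(k-1)}(0).
\]
The binomial coefficient is nonzero. The constant $c_\kappa$ vanishes exactly when $\nu-iZ\in\N$, that is, when $Z=0$ and $n$ is odd. Finally, $G_j^{(k-1)}(0)\ne0$ if $F_j=\chi(t)F_0(r)$, where $\int\det(\xi,\sigma_3F_0)\,dr\ne0$ and $\hat\chi$ vanishes at $0$ to order exactly $k-1$. This completes (a) and (b).

For the remaining cases we take the trace \eqref{eq:trace} of \eqref{eq:asigma}. By \eqref{eq:infty}, this replaces the factor $\Xi$ by $s^{iZ}(2\zeta)^{-iZ}(1,0)^T$. The resulting integrals are evaluated by Hankel's formula
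\begin{equation}\label{eq:hankel}
\frac1{2\pi i}\int_\cC e^\zeta\zeta^{-\gamma}\,d\zeta=\frac1{\Gamma(\gamma)} .
\end{equation}

\subsection{The critical charge}
Let $|Z|=\kappa_0$. Then $p=0$ and $\min\cE=1$, so the expansion in (c) follows from Theorem~\ref{thm:full}. All singular channels have $\nu=0$, and $\cN=\ker(1-W)$. By the normalization in Section~\ref{sec:ext}, $H$ is distinguished exactly when $W=1$. Otherwise $\cN^\perp\ne0$, and \eqref{eq:trans} gives $\cM_1=d_*(0)(1-W)^{-1}$ on $\cN^\perp$, so $\cM_1\ne0$. By \eqref{eq:logexp} and \eqref{eq:hankel}, the components of $b_1$ form the vector
\[
-\frac{2^{-iZ}}{\Gamma(iZ)}\,\cM_1\bG(0).
\]
Since $f\mapsto\bG(0)$ is onto, this proves (c).

\subsection{Supercritical charges}\label{sec:super}
Let $|Z|>\kappa_0$, and let $\Pi_\osc$ also denote the projection of $\C^d$ onto $\C^\osc$. The $\mu_\kappa$ have a common sign, so each $\beta\in\Lambda$ has only finitely many representations $k\cdot\mu$. Taylor expansion on $\cP$ gives matrices $V_\beta$ with
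\[
\Pi_\osc\cM_0(\lambda^{i\mu})=\sum_{\beta\in\Lambda}V_\beta\lambda^{i\beta},
\]
uniformly on $\Sigma$. Since $\Pi_\osc\cM_{-1}=0$, the leading term in the oscillatory channels is the one produced in Section~\ref{sec:singexp} by $\cM_0\bG(0)$. By \eqref{eq:hankel} we obtain the expansion in (d), with
\begin{equation}\label{eq:bbeta}
b_\beta=\frac{2^{-iZ}}{\Gamma(i(Z-\beta))}\,V_\beta\bG(0).
\end{equation}
The series converges absolutely because \eqref{eq:asigma} is holomorphic near the closed unit polydisc.

\begin{lemma}\label{lem:inf}
For every unitary $W$, infinitely many $V_\beta$ are nonzero.
\end{lemma}

\begin{proof}
Write $W|_{\cN^\perp}$ in blocks $W_{kl}$ for the splitting $\cN^\perp=\C^\osc\oplus(\C^\tr\ominus\cN)$. The proof of Proposition~\ref{prop:low}, at $w=0$, shows that $1-W_{22}$ is invertible. Set
\[
W'=W_{11}+W_{12}(1-W_{22})^{-1}W_{21}.
\]
If $c_1\in\C^\osc$ and $c_2=(1-W_{22})^{-1}W_{21}c_1$, then $W(c_1,c_2)=(W'c_1,c_2)$. Hence $W'$ is unitary. Eliminating the second block gives
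\[
\Pi_\osc\cM_0|_{\C^\osc}=D_\osc^{-1}(1-W'\Theta_\osc)^{-1}.
\]

Suppose only finitely many $V_\beta$ are nonzero. The factor $D_\osc^{-1}$ only shifts the frequencies in each row. Thus $\det(1-W'\Theta_\osc)^{-1}$ is a finite sum of multiples of $\lambda^{i\beta}$, $\beta\in\Lambda$. So is $\det(1-W'\Theta_\osc)$, and its term with the largest $|\beta|$ is
\[
\pm\det W'\prod_je_{\kappa_j}\lambda^{2i\mu_{\kappa_j}},
\]
the product being over the oscillatory channels. This term is nonzero and has $\beta\ne0$. All frequencies have the same sign, so the product of the two determinants also has a nonzero term with $\beta\ne0$. But the product equals $1$, and the functions $\lambda^{i\beta}$ are linearly independent on $(0,\infty)$. This is a contradiction.
\end{proof}

The factor $1/\Gamma(i(Z-\beta))$ in \eqref{eq:bbeta} vanishes only for $\beta=Z$. By Lemma~\ref{lem:inf}, some basis vector $c\in\C^d$ has $V_\beta c\ne0$ for infinitely many $\beta$, and we can choose $f$ with $\bG(0)=c$. The $f$ for which only finitely many $b_\beta$ are nonzero therefore form a proper subspace. This proves (d) and completes the proof of Theorem~\ref{thm:rad}.\qed

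\subsection{Proof of Theorem~\ref{thm:phg}}
Suppose that $|Z|<\kappa_0$, or that $|Z|=\kappa_0$ and $H$ is distinguished. The coefficients in Theorem~\ref{thm:full} are then independent of $(z,u)$ and contain no logarithms, so $\phi$ is polyhomogeneous in $s>3R$. Proposition~\ref{prop:bulk} covers $s<4R$ and shows that $\phi$ vanishes near $C_-\cup C_0$. The stated exponents follow from $\psi=r^{-\kappa_0}\phi$ and $r=sx/(1-x)$.

In the remaining cases, choose $f$ vanishing near $r=0$ and generic in the sense of (c) or (d). This is possible because such $f$ realize every value of $\bG(0)$. Let $B(s)$ denote $s^{1-iZ}\cR_+[\psi]$ in case (c) and $s^{1-iZ}\Pi_\osc\cR_+[\psi]$ in case (d). If $\psi$ were polyhomogeneous, then $B$ would be bounded and polyhomogeneous as $s\to\infty$. It would therefore be a finite sum of imaginary powers of $s$, up to an error $O(s^{-\epsilon})$.

In case (c), $B$ converges, so the finite sum would be constant. This contradicts $b_1\ne0$. In case (d), only finitely many of the mean values
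\[
\lim_{T\to\infty}\frac1T\int_0^Te^{i\beta u}B(e^u)\,du
\]
could be nonzero. These mean values are the $b_\beta$, so this is again a contradiction.\qed

\end{document}
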